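\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[english]{babel}

\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\B}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\head}[1]{\par\vskip 8pt\noindent{\sc #1}. }
\newcommand{\pf}{\par\vskip 6pt\noindent{\it Proof}. }
\newcommand{\fin}{\hfill{\sc q.e.d.}\par\medskip}

\begin{document}

\title[B\"acklund classes of 4D equations]{%
B\"acklund classification of the\\
4D Mart{\'{\i}}nez Alonso -- Shabat equation and its relatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

This note settles which of the Lax-integrable equations in four independent variables
\begin{gather}
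u_{ty}=u_z\,u_{xy}-u_y\,u_{xz},\label{MAS}\\
u_{yz}=u_{tx}+u_x\,u_{xy}-u_y\,u_{xx},\label{FKh}\\
u_x\,u_{ty}=(u_t+u_z)\,u_{xy}-u_y\,u_{xz},\label{mMAS}\\
u_{tz}=u_{yy}+u_z\,u_{xy}-u_y\,u_{xz},\label{UH}\\
u_{tx}+u_{yz}+u_{xx}\,u_{yy}-u_{xy}^2=0\label{Pl}
\end{gather}
are linked by B\"acklund transformations. It does the same for an infinite family of systems that contains (\ref{MAS})--(\ref{UH}). For the five equations see \cite{MASh}, \cite{FKh}, \cite{MS}, \cite{BP} and \cite{Pl}, in this order.

Morozov and Sergyeyev \cite{MS} linked (\ref{MAS}) with (\ref{mMAS}), and Kruglikov and Morozov \cite{KM} linked (\ref{MAS}) with (\ref{FKh}). Many further links appear in the classification of integrable two-component first order systems by Doubrov, Ferapontov, Kruglikov and Novikov \cite{DFKN}. In three dimensions the analogous equations turned out to be all equivalent \cite{Z,KP,MP}. These are existence results. The non-existence results known to us, such as \cite{AF,Ig}, concern two independent variables.

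We attach to an equation a rational self-map of its characteristic quadric, and prove that no B\"acklund transformation, of any order, can change it. This invariant separates (\ref{UH}) and (\ref{Pl}) from each other and from (\ref{MAS})--(\ref{mMAS}). It distinguishes an infinite sequence of B\"acklund classes (Theorem 1) and splits the list of \cite{DFKN} into exactly seven classes (Corollary). It also determines all B\"acklund transformations between the systems of our family (Theorem 2).

\medskip

We work with holomorphic objects, locally near generic points, and identify an equation with its infinite prolongation. A {\it covering} $\B\to\E$ is a submersion of equations that maps Cartan planes isomorphically \cite{KV}. Thus $\B$ arises by adjoining finitely many unknowns $w$, subject to equations compatible by virtue of $\E$. We always require that, over a given solution of $\E$, these unknowns depend on arbitrary functions of at most two variables. Precisely, the number of derivatives of $w$ of order $\le r$ that are independent over $\E$ must be $O(r^2)$.

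A {\it B\"acklund transformation} is a pair of coverings $\E\leftarrow\B\to\tilde\E$. The order and the number of unknowns are arbitrary, and the independent variables may change. The growth condition holds for a Lax pair with a fixed value of the parameter. Without it, the uncoupled union of any two equations would count as a B\"acklund transformation.

We shall use this condition in algebraic form. Let $\cF$ be the field of meromorphic functions on $\B$, and let $\cD=\cF[D_1,\dots,D_4]$ be the ring of operators in total derivatives. The Cartan forms $\delta F=dF-D_iF\,dx^i$ span a finitely generated $\cD$-module $\cC$, with $D_i\,\delta F=\delta D_iF$. Neither $\cD$ nor $\cC$ depends on the choice of independent variables.

The characteristic variety $\Ch$ of a finitely generated $\cD$-module is the support of the graded module of any good filtration. Its dimension is the degree of growth of the filtration, and it is the union of the characteristic varieties of any submodule and of the corresponding quotient \cite[Appendix D]{HTT}. So, if $\cC_\E\subset\cC$ is generated by the Cartan forms of $\E$, the growth condition reads
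\begin{equation}
\dim\Ch(\cC/\cC_\E)\le2.
\label{thin}
\end{equation}
In particular, compositions and pull-backs of coverings are coverings.

\medskip

Now we introduce the family. Fix $k\ge1$ and a monic polynomial $P(\la)$ of degree $n$, with $m=k+n-3\ge1$. On a four-dimensional manifold $M$ consider vector fields $X_i(\la)=X_i^0-\la X_i^1$, $i=1,2$, whose four coefficients form a frame. Consider also polynomials $f(\la)=f_0+\dots+f_k\la^k$ and $g(\la)$, $\deg g<n$, whose coefficients are functions on $M$. We require that the distribution $\Pi_\la=\langle X_1(\la),X_2(\la)\rangle$ be integrable for all $\la$, and that
\begin{equation}
X_i(\la)f(\la)=0,\qquad X_i(\la)\,g(\la)\equiv0\pmod{P(\la)}.
\label{Lax}
\end{equation}
We also assume non-degeneracy: $df(\la)\ne0$ for all $\la$, $df_k\neq0$, and $df(c)\wedge dg(c)\ne0$ at each root $c$ of $P$.

This is the Lax pair of a hyper-Hermitian structure \cite{D} with a polynomial wave function; compare \cite{BP,DW}. Using jets of wave functions at chosen spectral points as coordinates is an idea from the theory of Veronese webs \cite{Z,KP}.

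Put
$$
V=\C[\la]_{\le k}\oplus\C[\la]/(P),\qquad U=\C[\la]_{\le k-1}\oplus\C[\la]/(P),
$$
so that $\dim V=m+4$ and $\dim U=m+3$. We write elements of these spaces as $\phi=(\phi^f,\phi^g)$. Equations (\ref{Lax}) say that the differential of $(f,g)\colon M\to V$ sends $X_i^1$ to a vector $\phi_i\in U$ and sends $X_i^0$ to $\la\phi_i$. Non-degeneracy becomes the following condition on $\Phi=\langle\phi_1,\phi_2\rangle$:
\begin{equation}
\begin{array}{c}
\phi_1^f,\ \phi_2^f\ \text{ are coprime, and one of them has degree }k-1;\\[3pt]
\phi_1^f\phi_2^g-\phi_2^f\phi_1^g\ \text{ is invertible modulo }P.
\end{array}
\label{gen}
\end{equation}
This condition is open, and it holds for $\phi_1=(1,0)$, $\phi_2=(\la^{k-1},1)$.

By (\ref{gen}), in any relation $p_1\phi_1+p_2\phi_2=0$ the pair of polynomials $(p_1,p_2)$ is a multiple of $P\cdot(\phi_2^f,-\phi_1^f)$, which has degree $m+2$. Hence $T=\Phi+\la\Phi$ has dimension four, and $M$ is immersed in $V$.

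We denote by $\E(k,P)$ the resulting system for four-dimensional submanifolds $M\subset V$:
$$
TM=\Phi+\la\Phi,\qquad \Pi_\mu=(\la-\mu)\Phi\ \text{ is integrable for all }\mu\in\C,
$$
where $\Phi\subset U$ satisfies (\ref{gen}). Four linear coordinates on $V$ serve as independent variables, and the other $m$ as unknowns $u$.

Write a covector on $T$ as $\xi=(\alpha,\beta)$, where $\alpha_i=\xi(\phi_i)$ and $\beta_i=\xi(\la\phi_i)$. Let $Q$ be the quadric
$$
q(\xi)=\alpha_1\beta_2-\alpha_2\beta_1=0.
$$
Its points are $(\alpha,\mu\alpha)$, $\mu\in\C\cup\{\infty\}$. Its generators are the projective lines $[\alpha]=\mathrm{const}$ and the lines $\mu=\mathrm{const}$; the latter are the annihilators $\Pi_\mu^\perp$.

\head{Proposition 1}{\it The system $\E(k,P)$ is involutive. For $m=1$ it is one quasilinear second order equation, expressing the integrability of $\Phi$. For $m\ge2$ it consists of $2m-2$ first order equations. Its characteristic variety is $Q$, and at each non-zero $\xi\in Q$ its symbol has one-dimensional kernel.}

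\pf
The inclusion and the multiplication by $\la$ induce maps $\iota,\la\colon U/\Phi\to V/T$ between spaces of dimensions $m+1$ and $m$. The cokernel of $\la-\mu\colon U\to V$ is detected by $\phi^f(\mu)$ and, if $P(\mu)=0$, also by $\phi^g(\mu)$. By (\ref{gen}), $\Phi$ maps onto this cokernel, and $\la\Phi$ maps onto $V/U$. So every non-zero member of the pencil $\langle\iota,\la\rangle$ is surjective. By the Kronecker normal form, in suitable coordinates
$$
\iota(c_0,\dots,c_m)=(c_0,\dots,c_{m-1}),\qquad \la(c_0,\dots,c_m)=(c_1,\dots,c_m).
$$
In particular
\begin{equation}
\Phi=\{\phi\in U:\ \phi\in T,\ \la\phi\in T\}.
\label{Phi}
\end{equation}
Thus $T$ determines $\Phi$, and the admissible spaces $T$ form a submanifold of the Grassmannian. Its tangent vectors $\tau\in\operatorname{Hom}(T,V/T)$ are given by $\tau(\phi_i)=\iota\dot\phi_i$ and $\tau(\la\phi_i)=\la\dot\phi_i$ with arbitrary $\dot\phi_i\in U/\Phi$. Equivalently,
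\begin{equation}
\tau_j(\la\phi_i)=\tau_{j+1}(\phi_i),\qquad i=1,2,\quad 0\le j\le m-2.
\label{tab}
\end{equation}

Let $\II\colon S^2T\to V/T$ be the second fundamental form of $M$, and put $\II(q)=\II(\phi_1,\la\phi_2)-\II(\phi_2,\la\phi_1)$. The derivative of $\phi_i$ along $e\in T$ is mapped by $\iota$ and $\la$ to $\II(e,\phi_i)$ and $\II(e,\la\phi_i)$. Hence $[X_1(\mu),X_2(\mu)]=(\la-\mu)\chi$, where $\chi=X_1(\mu)\phi_2-X_2(\mu)\phi_1\in U$ satisfies
$$
\iota\chi=-\II(q),\qquad \la\chi=-\mu\,\II(q).
$$
Likewise $[\phi_1,\phi_2]$ is mapped to $0$ and $\II(q)$. Since $\la-\mu$ is injective on $U$ for generic $\mu$, the integrability of all $\Pi_\mu$ is equivalent to $\II(q)=0$, and so is the integrability of $\Phi$. For $m=1$ this is the only equation, and its symbol is $q$.

Let $m\ge2$. Applying (\ref{tab}) to $\tau=\II(e,\cdot)$ and using the symmetry of $\II$, we see that $\II(q)=0$ holds automatically. So only the first order equations with symbol (\ref{tab}) remain. For $\tau=\xi\otimes\nu$ they read $\beta_i\nu_j=\alpha_i\nu_{j+1}$. A non-zero solution $\nu$ exists exactly when $\xi=(\alpha,\mu\alpha)$, and then it is proportional to $(1,\mu,\dots,\mu^{m-1})$.

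The corresponding tensors $\xi^2\otimes\nu$ lie in the prolongation of (\ref{tab}). Their components are the monomials $\alpha_i\alpha_l\mu^j$, $0\le j\le m+1$, so they span a space of dimension $3(m+2)$. For the flag beginning with $\phi_1$, $\la\phi_2$, $\phi_2+\la\phi_1$ the Cartan characters are $m,m,2,0$. As $m+2m+3\cdot2=3(m+2)$, Cartan's test \cite{BCG} is satisfied. There is no torsion, since every 1-jet extends to an affine solution.
\fin

The equations (\ref{MAS})--(\ref{UH}) belong to this family. In each case below one checks (\ref{Lax}) by substitution, and the equation is $[X_1^1,X_2^1]=0$.

Equation (\ref{FKh}) is $\E(1,\la^3)$, with
\begin{gather*}
X_1=\p_y-\la(\p_t-u_y\p_x),\qquad X_2=\p_x-\la(\p_z-u_x\p_x),\\
f=t+\la y,\qquad g=z+\la x-\la^2u.
\end{gather*}
For (\ref{MAS}) and (\ref{mMAS}) take
$$
X_1=(1-\la)\p_y-\la R_1\p_x,\quad X_2=(1-\la)\p_z+\la(\p_t-R_2\p_x),\quad f=(1-\la)t-\la z,
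$$
with $g(0)=x$ and $g(1)=y$. Then (\ref{MAS}) is $\E(1,\la^2(\la-1))$, with $g'(0)=u$, $R_1=u_y$, $R_2=u_z$. Equation (\ref{mMAS}) is $\E(1,\la(\la-1)(\la-\frac12))$, with $g(\frac12)=u$, $R_1=u_y/u_x$, $R_2=(u_t+u_z)/u_x$.

Equation (\ref{UH}) is $\E(2,\la^2)$, with
\begin{gather*}
X_1=\p_y-\la(\p_t+u_y\p_x),\qquad X_2=\p_z-\la(\p_y+u_z\p_x),\\
f=t+\la y+\la^2z,\qquad g=x+\la u.
\end{gather*}
There are also scalar equations with $k=3$ and $k=4$. Put $\omega=u_x\,dt+u_y\,dx+u_z\,dy-dz$. By (\ref{Phi}), the systems $\E(3,\la)$ and $\E(4,1)$ are, respectively,
\begin{equation}
dz\wedge\omega\wedge d\omega=0\qquad\text{and}\qquad du\wedge\omega\wedge d\omega=0.
\label{k34}
\end{equation}
Here $f=t+\la x+\la^2y+\la^3z$ and $g=u$ in the first case, and $f=t+\la x+\la^2y+\la^3z+\la^4u$ in the second.

\head{Proposition 2}{\it The system $\E(k,P\tilde P)$ is a B\"acklund transformation between $\E(k,P)$ and $\E(k,\tilde P)$.}

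\pf
It suffices to show that $\E(k,(\la-c)P)$ covers $\E(k,P)$. By (\ref{Lax}) and a degree count, $X_i(\la)g(\la)=r_iP(\la)$, where the $r_i$ do not depend on $\la$. The polynomial $g+wP$ satisfies (\ref{Lax}) modulo $(\la-c)P$ if and only if
\begin{equation}
X_i(c)\,w+r_i=0,\qquad i=1,2.
\label{cov}
\end{equation}
Apply the identity $[X_1,X_2]=\gamma_1X_1+\gamma_2X_2$ to $g(\la)$ and divide by $P(\la)$. This gives $X_1r_2-X_2r_1=\gamma_1r_1+\gamma_2r_2$, which at $\la=c$ is the Frobenius condition for (\ref{cov}). So $w$ exists, and it is determined up to a function of two variables. Non-degeneracy at $c$ holds for generic $w$.
\fin

The transformation of \cite{KM} is the intermediate system $\E(1,\la^3(\la-1))$, which covers both (\ref{FKh}) and (\ref{MAS}). Coverings from $m=2$ to $m=1$ are essentially contained in the tables of \cite{DFKN}. The main point of this note is the converse of Proposition 2, to which we now turn.

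\medskip

Let $\E$ be one of the systems $\E(k,P)$ or equation (\ref{Pl}). The coefficients $q^{ij}$ of its characteristic form depend on the derivatives of $u$ of order $s$, where $s=1$ for $\E(k,P)$ and $s=2$ for (\ref{Pl}). Take $\xi\in Q$ and a non-zero vector $\nu$ in the kernel of the symbol at $\xi$. Let $h_\xi(\nu)$ be the variation of $q$ when these derivatives are varied by $\xi^s\otimes\nu$. It is a quadratic form on covectors, and up to a factor we denote it by $h_\xi$.

Let $\xi^\sharp$ be the differential of $q$ at $\xi$. The tangent plane $\xi^\sharp=0$ cuts $Q$ in the union $L_\xi$ of the two generators through $\xi$.

\head{Proposition 3}{\it For generic $\xi\in Q$ the form $h_\xi$ vanishes identically on exactly one line of $L_\xi$. On the other line its two zeros are $\xi$ and a point $\pi(\xi)$, possibly equal to $\xi$.

For $\E(k,P)$ and $\xi=(\alpha,\mu\alpha)$, the latter line is $\Pi_\mu^\perp$ and $\pi(\xi)=[df(\mu)]$. Thus $\pi$ maps $Q$ onto a rational curve of degree $k$. For equation (\ref{Pl}) the map $\pi$ is the identity.}

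\pf
Let $P(\mu)\ne0$, and choose $v\in\Phi\setminus0$ with $v^f(\mu)=0$. Then $v=(\la-\mu)\psi$ for some $\psi\in U$. We have $\psi\notin T$. Otherwise (\ref{Phi}) would give $\psi\in\Phi$, and then $v\in\Phi\cap(\la-\mu)\Phi=0$.

Vary $\phi_i$ by $\alpha_i\psi$. Then $\la\phi_i$ varies by $\mu\alpha_i\psi+\alpha_iv$. Modulo $T$ this is the variation $\xi\otimes\psi$, so the class of $\psi$ can be taken for $\nu$.

Project everything to the space of independent variables, which we identify with $T$, and let $\bar\psi$ be the image of $\psi$. Each frame vector $e$ varies by $\xi(e)\bar\psi$, and $\la\phi_i$ gets the extra term $\alpha_iv$. Since $q=\phi_1\cdot\la\phi_2-\phi_2\cdot\la\phi_1$, we obtain
$$
h_\xi\equiv\xi^\sharp\cdot\bar\psi+(\alpha_2\phi_1-\alpha_1\phi_2)\cdot v\pmod q.
$$
The first term vanishes on $L_\xi$. At $\eta=(\alpha',\mu'\alpha')$ the second term equals $(\alpha_2\alpha_1'-\alpha_1\alpha_2')\,\eta(v)$. So $h_\xi$ vanishes on the line $[\alpha']=[\alpha]$. On the line $\Pi_\mu^\perp$ its zeros are $\xi$ and the point where $\eta(v)=0$. This point is $[df(\mu)]$, because $df(\mu)\in\Pi_\mu^\perp$ and $df(\mu)(v)=v^f(\mu)=0$.

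The polynomial $df(\mu)$ has degree $k$ and no zeros. The map $\mu\mapsto[df(\mu)]$ is injective, since the lines $\Pi_\mu^\perp$ are disjoint. Hence its image has degree $k$.

For (\ref{Pl}) we have $q(\eta)=\eta_t\eta_x+\eta_y\eta_z+u_{yy}\eta_x^2-2u_{xy}\eta_x\eta_y+u_{xx}\eta_y^2$, so $h_\xi(\eta)=(\xi_y\eta_x-\xi_x\eta_y)^2$. The plane $\xi_y\eta_x=\xi_x\eta_y$ contains $\xi$ and the generator $\eta_x=\eta_y=0$. It therefore contains exactly one line of $L_\xi$, and on the other line $h_\xi$ has a double zero at $\xi$.
\fin

\head{Proposition 4}{\it Let $\E$ be one of the systems $\E(k,P)$ or equation (\ref{Pl}), and let $\E\leftarrow\B\to\tilde\E$ be a B\"acklund transformation. Then $\tilde\E$ is not linear.

If $\tilde\E$ is also one of these systems, then at generic points of $\B$ the quadrics $Q$ and $\tilde Q$ coincide, and the forms $h_\xi$ and $\tilde h_\xi$ are proportional on $L_\xi$. In particular $\pi=\tilde\pi$.}

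\pf
Since $\E$ is involutive and $\B\to\E$ is a submersion, $\Ch\cC_\E=Q$. By (\ref{thin}), applied to both coverings, $Q$ is the only three-dimensional component of $\Ch\cC$ and of $\Ch\cC_{\tilde\E}$. So $Q=\tilde Q$.

Let $\tilde x^a$ be the independent variables of $\tilde\E$, and put $J^a_i=D_i\tilde x^a$. Then $\tilde q^{ab}=\rho\,J^a_iJ^b_j\,q^{ij}$ for some non-zero $\rho\in\cF$. Define $\theta^i\in\cC$ by $\delta\tilde x^a=J^a_i\theta^i$. The Cartan forms relative to $\tilde x$ are $\tilde\delta F=\delta F-\theta^iD_iF$, and $\delta J^a_i=D_i(J^a_l\theta^l)$. Therefore
\begin{equation}
\tilde\delta\tilde q^{ab}=\rho\,J^a_iJ^b_j\Bigl(\delta q^{ij}+q^{il}D_l\theta^j+q^{jl}D_l\theta^i+q^{ij}\,\frac{\delta\rho}{\rho}\Bigr)+\dots,
\label{law}
\end{equation}
where the dots stand for an $\cF$-linear combination of the $\theta^i$.

Suppose $\tilde\E$ is one of our systems. Give the forms $\delta u$, $\tilde\delta\tilde u$, $\theta^i$, $\delta\rho/\rho$ the degrees $-s$, $-\tilde s$, $-1$, $0$. This defines a good filtration on the submodule that they generate. The submodule contains $\cC_\E$, so its characteristic variety contains $Q$.

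The generators satisfy the linearizations of $\E$ and of $\tilde\E$, and they satisfy (\ref{law}). The graded module is a quotient of the module presented by the symbols of these relations. Hence, for every $\xi\in Q$, these symbols have a common solution $(\nu,\tilde\nu,\vartheta,r)\ne0$. This is a condition on the minors of a matrix, so it persists at generic points of $\B$. Explicitly, $\nu$ and $\tilde\nu$ lie in the kernels of the symbols of $\E$ and $\tilde\E$ at $\xi$, and
\begin{equation}
\tilde h_\xi(\tilde\nu)=\rho\,\bigl(h_\xi(\nu)+\xi^\sharp\cdot\vartheta+r\,q\bigr).
\label{sym}
\end{equation}

If $\nu=\tilde\nu=0$, then $\vartheta=0$ and $r=0$, because $q$ is irreducible. So one of $\nu$, $\tilde\nu$ is non-zero. On $L_\xi$ relation (\ref{sym}) becomes $\tilde h_\xi(\tilde\nu)=\rho\,h_\xi(\nu)$. By Proposition 3 one side is non-zero for generic $\xi$. Hence both are, and the two forms are proportional on $L_\xi$.

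Suppose now that $\tilde\E$ is linear. Its characteristic variety depends on $\tilde x$ only, so we can normalize $\tilde q$ to have $\tilde\delta\tilde q^{ab}=0$. Repeat the argument without the generators $\tilde\delta\tilde u$. We get (\ref{sym}) with zero on the left and with $\nu\ne0$. Then $h_\xi$ vanishes on all of $L_\xi$, contrary to Proposition 3.
\fin

\head{Theorem 1}{\it The systems $\E(k,P)$ and $\E(\tilde k,\tilde P)$ are linked by a B\"acklund transformation if and only if $k=\tilde k$. No system $\E(k,P)$ is linked with equation (\ref{Pl}). None of these systems, nor (\ref{Pl}), is linked with a linear system.}

\pf
Existence is Proposition 2. By Proposition 4, a B\"acklund transformation preserves the image of $\pi$. By Proposition 3, this image is a curve of degree $k$ for $\E(k,P)$ and the whole quadric for (\ref{Pl}). The last claim is part of Proposition 4.
\fin

Thus the class of (\ref{MAS})--(\ref{mMAS}), the class of (\ref{UH}), the classes of the two equations (\ref{k34}) and the class of (\ref{Pl}) are five different classes of scalar equations.

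Consider next the systems of two equations $F_1(Du,Dv)=F_2(Du,Dv)=0$ for two functions of $x^1,\dots,x^4$, whose characteristic quadric has rank four. By \cite[Theorem 1, Proposition 2 and Section 2.3]{DFKN}, those integrable by hydrodynamic reductions are the following, up to a linear change of the six variables.

\smallskip
(a) The linear system $u_2=v_1$, $u_3+v_4=0$.

(b) The three heavenly systems, which consist of $u_2=v_1$ and one of the equations
$$
u_3+v_4+u_1v_2-u_2v_1=0,\quad u_3v_4-u_4v_3=1,\quad u_1+v_2+u_3v_4-u_4v_3=0.
$$

(c) The systems for fourfolds in $V=\C^6$ whose conormal planes have the form $\langle A\zeta,B\zeta\rangle$, $\zeta\in\C^7$. Here $A,B\colon\C^7\to V^*$ is a fixed pencil. It consists of one Kronecker block of size $(k+2)\times(k+1)$, $1\le k\le5$, and of Jordan blocks with distinct eigenvalues (Tables 2--6 of \cite{DFKN}).

\head{Corollary}{\it These integrable systems form exactly seven B\"acklund classes: the class (a), the class (b), and one class for each value $k=1,\dots,5$ in (c).}

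\pf
Let $\deg P=5-k$, so that $\dim V=6$ and $\dim U=5$. Let $W\subset V^*\oplus V^*$ be the annihilator of $\{(\phi,\la\phi):\phi\in U\}$; it has dimension seven. The two projections $A,B\colon W\to V^*$ form a pencil as in (c), with one Jordan block for each root of $P$, of size equal to its multiplicity. Every pencil in (c) arises in this way, after $A$ and $B$ are replaced by suitable linear combinations.

For a four-dimensional subspace $T\subset V$ a dimension count gives
$$
\dim\bigl(W\cap(T^\perp\oplus T^\perp)\bigr)=\dim\{\phi\in U:\ \phi,\la\phi\in T\}-1.
$$
So the systems (c) coincide, at generic points, with the systems $\E(k,P)$ for which $m=2$.

The equivalence of the systems (b) is classical \cite{Pl,Hu}. We recall the argument in order to check the growth condition. Each of them says that $\Omega(\la)\wedge\Omega(\la)=0$ on the fourfold, for a closed form $\Omega(\la)=\Omega_0+\la\Omega_1+\la^2\Omega_2$. For the first system
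\begin{gather*}
\Omega_0=da_0\wedge db_0,\qquad \Omega_1=da_1\wedge db_0+da_0\wedge db_1,\\
\Omega_2=da_2\wedge db_0+da_1\wedge db_1+da_0\wedge db_2,
\end{gather*}
where $(a_0,b_0,a_1,b_1,a_2,b_2)=(x^3,x^4,x^2,-x^1,-u,-v)$. For the second, $\Omega_0$ and $\Omega_1$ are given by the same formulae with $(a_0,b_0,a_1,b_1)=(x^2,-x^1,u,v)$, while $\Omega_2=dx^3\wedge dx^4$. A complex linear change brings the third system to $u_2=v_1=u_3v_4-u_4v_3$. Then $\Omega_0=dx^3\wedge dx^4$, $\Omega_2=dx^1\wedge du$ and $\Omega(1)=dv\wedge dx^2$.

Conversely, let $\Omega(\la)$ be closed, with $\Omega(\la)\wedge\Omega(\la)=0$ and $\Omega_0\wedge\Omega_2\ne0$. The forms $\Omega_0$, $\Omega(1)$ and $\Omega_2$ have Darboux pairs, each unique up to an area-preserving map. The forms $\Omega_1$ and $\Omega_2-da_1\wedge db_1$ are closed and vanish on the fibres of $(a_0,b_0)$. So the relative Poincar\'e lemma gives $(a_1,b_1)$ and then $(a_2,b_2)$, each up to a function of $(a_0,b_0)$.

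Hence the system for all ten functions covers each of the systems (b). After we adjoin the potential $w$ of the first system, $w_1=u$, $w_2=v$, it covers (\ref{Pl}) as well. Pulling back along this covering, we turn any B\"acklund transformation with a system (b) into one with (\ref{Pl}). Now Theorem 1 applies.
\fin

The same invariant determines the transformations within a class. Attach to each point of a solution of $\E(k,P)$ the curve $F=f(\la)$ in the plane with coordinates $(\la,F)$. Let $G_1=PGL(3)$ be the projective group of this plane. For $k\ge2$ let $G_k$ be the group of maps
$$
(\la,F)\mapsto\Bigl(\frac{\ell_1(\la)}{\ell_0(\la)},\ \frac{cF+p(\la)}{\ell_0(\la)^k}\Bigr),
$$
where $\ell_1/\ell_0$ is a M\"obius function, $c\ne0$ and $\deg p\le k$.

For $\Gamma\in G_k$ let $\B_\Gamma$ be the following system for a pair of solutions of $\E(k,P)$ and $\E(k,\tilde P)$ on the same manifold $M$. At each point of $M$, the map $\Gamma$ takes the curve $F=f(\la)$ to the curve $\tilde F=\tilde f(\tilde\la)$, and $\tilde\Pi_{\tilde\la}=\Pi_\la$ at corresponding points of the two curves.

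\head{Theorem 2}{\it Each $\B_\Gamma$ is a B\"acklund transformation between $\E(k,P)$ and $\E(k,\tilde P)$. Conversely, a generic solution of any B\"acklund transformation between these systems gives a solution of $\B_\Gamma$ for some $\Gamma\in G_k$, which may depend on the solution.}

\pf
A solution of $\E(k,P)$ and the map $\Gamma$ determine $\tilde f$ and $\tilde\Pi$. At each point $\tilde\la$ is a M\"obius function of $\la$, so $\tilde\Pi$ is spanned by fields $\tilde X_i$ linear in $\tilde\la$. On $M\times\C$ both $\tilde\la$ and $\tilde F$ are functions of $\la$ and $f(\la)$. They are therefore constant along the leaves of the distributions $\Pi_\la$. Hence $\tilde\Pi_{\tilde\la}$ is integrable and annihilates $\tilde f(\tilde\la)$.

What remains is the system $\tilde X_i\tilde g\equiv0\pmod{\tilde P}$. It defines a covering by the proof of Proposition 2, which we start from the polynomial $1$. The other covering is obtained from $\Gamma^{-1}$ in the same way.

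Conversely, take a generic solution of a B\"acklund transformation. By Propositions 3 and 4, $\tilde\Pi_{\tilde\la}=\Pi_\la$ and $d\tilde f(\tilde\la)\wedge df(\la)=0$. Here $\tilde\la$ is a M\"obius function of $\la$ whose coefficients are functions on $M$. Below, $d$ is the differential along $M$ and a prime is the derivative in $\la$. The 1-form $\sigma=d\tilde\la/\tilde\la'$ is a polynomial in $\la$ of degree at most two.

If we fix $\tilde\la$, then $\la$ becomes a function on $M$ with differential $-\sigma$. The integrability of $\tilde\Pi_{\tilde\la}$ gives $\sigma(X_1)X_2^1-\sigma(X_2)X_1^1\in\Pi_\la$, so $\sigma$ vanishes on $\Pi_\la$. The integrability of the kernel of $d\tilde f(\tilde\la)$ gives $\sigma\wedge df\wedge df'=0$. The form $df'$ does not vanish on $\Pi_\la$, because $X_if'=\phi_i^f(\la)$. Therefore
$$
\sigma=\kappa\,df(\la).
$$
Since $df(\la)$ has degree $k$ and no zeros, $\kappa$ is a polynomial in $\la$ of degree at most $2-k$.

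Let $k=1$. The differentials of $\tilde\la$ and of $\tilde f(\tilde\la)$ along $M$ are then proportional to $df(\la)$. So locally $(\tilde\la,\tilde F)=\Gamma(\la,F)$, and $\Gamma$ is invertible by symmetry. It takes an open set of straight lines to straight lines, hence it is projective.

For $k\ge3$ we have $\kappa=0$. The same is true for $k=2$. Indeed, the form $d\la+\sigma$ on $M\times\C$ is proportional to an exact one, so $d\sigma=\sigma\wedge\sigma'$. This means that $d\kappa\wedge df=\kappa^2\,df\wedge df'$, and the coefficient of $\la$ is $d\kappa\wedge df_1=2\kappa^2\,df_0\wedge df_2$. The forms $df_0,df_1,df_2$ are independent, because the image of $\pi$ is a conic. Multiplying by $df_1$, we get $\kappa=0$.

So for $k\ge2$ we have $\tilde\la=\ell_1/\ell_0$ with constant coefficients. Put $\hat f=\ell_0^k\,\tilde f(\ell_1/\ell_0)$. The polynomials $d\hat f$ and $df$ are proportional and have no zeros. Hence $d\hat f=c\,df$, where $c$ does not depend on $\la$. Then $dc\wedge df(\la)=0$ for all $\la$, so $c$ is constant and $\hat f=cf+p(\la)$.
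\fin

In particular, the transformations between (\ref{MAS}) and (\ref{FKh}), of whatever order, are all accounted for by the eight-dimensional group $PGL(3)$.

\medskip

The invariant $\pi$ has a simple meaning. Symmetry algebras cannot detect B\"acklund classes, since (\ref{MAS}), (\ref{FKh}) and (\ref{mMAS}) have different ones \cite{KM}. A B\"acklund transformation does preserve the conformal structure that $Q$ defines on solutions (see \cite{FKr} for its role in integrability). But at a single point all such structures look alike.

So we look at how this structure responds to a short wave with covector $\xi$. The form $h_\xi$ is the polarization of the response, in the spirit of Dencker \cite{De}. Restriction to $L_\xi$ removes the effect of diffeomorphisms and rescalings.

For example, (\ref{MAS}) and (\ref{UH}) have the same nonlinear terms, and for both of them $h_\xi(\eta)=\eta_x(\xi_y\eta_z-\xi_z\eta_y)$. The image of $\pi$ lies in the plane section $\eta_x=0$ of the quadric. For (\ref{MAS}) this section is the pair of lines $\eta_t\eta_y=0$, while for (\ref{UH}) it is the smooth conic $\eta_t\eta_z=\eta_y^2$.

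\head{Remark}The deformation of (\ref{MAS}) proposed in \cite{KM},
$$
u_{ty}-u_zu_{xy}+u_yu_{xz}+(S\,u_y)_y=0,\qquad S=S(t,y,z),
$$
does not give a new class. In fact, contrary to what is stated there, the function $S$ is locally removable by a point transformation. Choose $Y(t,y,z)$ with $Y_t+SY_y=0$ and $Y_y\ne0$, and put $u=w(t,x,Y,z)$. The left-hand side becomes $Y_y\,(w_{tY}-w_zw_{xY}+w_Yw_{xz})$, so $w$ satisfies (\ref{MAS}).

\end{document}
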